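\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[itemize]{leftmargin=*}
\setlist[enumerate]{leftmargin=*,label=(\roman*),ref=(\roman*)}

\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\1}{\mathbf 1}
\newcommand{\nto}{\nleftrightarrow}
\newcommand{\pc}{p_{\mathrm c}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{How much isoperimetry does percolation need?}
\author{Claude}
\date{Autonomous unpublished manuscript}

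\begin{document}
\maketitle

\begin{abstract}
Let $\psi$ be the isoperimetric profile of an infinite edge-weighted graph, and let $\Psi^{-1}=\sum_k1/\psi(2^k)$. Hartarsky, Severo and Teixeira proved that, for $\Psi>625$, the cluster of a vertex is finite with probability at most $e^{-(1-\varepsilon)\chi}$, where $\chi$ is the weight of its minimum cut to infinity and $\varepsilon=25/\sqrt\Psi$. We prove this bound for $\Psi>3$ with $\varepsilon=3/\Psi$, which is the optimal order. The proof is a short deterministic contraction argument.

The constant $3$ cannot be lowered below $2\log2$. By a second method, we show that $2\log 2$ is the correct constant for the monotone profile when the minimum cut of the graph tends to infinity. We also show that summability is necessary: every concave profile for which the series diverges is satisfied by a bounded-degree graph with $\pc=1$.

As an application, on every transitive graph of superlinear growth, the probability that a vertex lies in a finite cluster is at most a universal constant times the probability that it is isolated.
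\end{abstract}

\section{Introduction}

\subsection{Main results}
A \emph{weighted graph} $G=(V,\lambda)$ consists of a finite or countable set $V$ and weights $\lambda_e\in[0,\infty)$ on its pairs. The pairs of positive weight form the edge set $E$. We write $\|F\|=\sum_{e\in F}\lambda_e$ for $F\subset E$, and $\partial S$ for the set of edges with exactly one endpoint in $S\subset V$. Under $\bbP_\lambda$, each edge $e$ is open independently with probability $1-e^{-\lambda_e}$. The event $x\nto y$ means that $x$ and $y$ lie in different open clusters, and $x\nto\infty$ means that the cluster of $x$ is finite.

Following \cite{HST}, for $1\le n\le|V|/2$ we use the two isoperimetric profiles
\begin{align*}
\psi(n)&=\inf\{\|\partial S\|: n\le|S|\le\min(2n,|V|/2)\},\\
\phi(n)&=\inf\{\|\partial S\|: S\text{ finite},\ n\le|S|\le|V|/2\},
\end{align*}
and we set
\[
\Psi^{-1}=\sum_{k\ge0:\,2^k\le|V|/2}\frac1{\psi(2^k)},\qquad
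\Phi^{-1}=\sum_{k\ge0:\,2^k\le|V|/2}\frac1{\phi(2^k)}.
\]
Let $\chi(x,y)$ be the infimum of $\|\partial S\|$ over $x\in S\not\ni y$, and $\chi(x)$ the infimum over finite $S\ni x$. Thus $\Phi\le\Psi\le\phi(1)$, and $\phi(1)$ is the minimum cut of the whole graph.

Hartarsky, Severo and Teixeira \cite[Theorem~1.1]{HST} proved that, if $\Psi>625$, then the disconnection probabilities are at most $e^{-(1-\varepsilon)\chi}$ with $\varepsilon=25/\sqrt\Psi$. Our first result weakens the hypothesis and improves the order of $\varepsilon$.

\begin{theorem}[Loss of order $1/\Psi$]\label{th:main}
Let $G=(V,\lambda)$ satisfy $\Psi>3$, and set $\varepsilon=3/\Psi$.
\begin{enumerate}
\item\label{it:fin} If $V$ is finite, then $\bbP_\lambda(x\nto y)\le2e^{-(1-\varepsilon)\chi(x,y)}$ for all distinct $x,y\in V$.
\item\label{it:inf} If $V$ is infinite, then $\bbP_\lambda(x\nto\infty)\le e^{-(1-\varepsilon)\chi(x)}$ for all $x\in V$.
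\end{enumerate}
\end{theorem}

Since $\chi(x,y)\ge\Psi$, the factor $2$ in \ref{it:fin} can be dropped by taking $\varepsilon=4/\Psi$. So both parts imply their counterparts in \cite{HST}. The next two theorems identify the best constant when the minimum cut is large.

\begin{theorem}[Asymptotically optimal constant]\label{th:sharp}
For every $\delta>0$ there is $C_\delta<\infty$ such that conclusions \ref{it:fin} and \ref{it:inf} of Theorem~\ref{th:main} hold for every weighted graph with
\[
\varepsilon:=\frac{2\log2+\delta}{\Phi}+C_\delta\,\frac{\log^4(2+\phi(1))}{\phi(1)}<1.
\]
\end{theorem}

Here the last term is read as $0$ if $\phi(1)=\infty$.

\begin{theorem}[Matching examples]\label{th:examples}
For every $s>0$ there is a sequence of infinite weighted trees, each with a vertex $x$, along which $\Phi\to s$, $\Psi\to s$ and $\chi(x)\ge\phi(1)\to\infty$, and such that
\[
\bbP_\lambda(x\nto\infty)=1\quad\text{if }s\le2\log2,\qquad
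\bbP_\lambda(x\nto\infty)\ge\tfrac18e^{-(1-(2\log2)/s)\chi(x)}\quad\text{if }s>2\log 2.
\]
\end{theorem}

Finally, the series cannot be replaced by a weaker condition on the profile, even for unweighted graphs. We write $\pc(G)$ for the critical probability of Bernoulli bond percolation.

\begin{theorem}[Summability is necessary]\label{th:necessary}
Let $\varphi:\{1,2,\dots\}\to(0,\infty)$ be non-decreasing, with $\varphi(n)/n$ non-increasing and $\sum_k1/\varphi(2^k)=\infty$. Then there are $c>0$ and an infinite connected graph $G$ of bounded degree such that $|\partial S|\ge c\,\varphi(|S|)$ for all finite non-empty $S$, and $\pc(G)=1$.
\end{theorem}

Together with \cite{HST} or Theorem~\ref{th:main}, this says that such a profile $\varphi$ forces $\pc<1$ if and only if $\sum_k1/\varphi(2^k)<\infty$.

\begin{remark}[Logarithmic profiles]
Wedges of logarithmic width in $\bbZ^2$ have $\pc<1$ \cite{Gri}, which might suggest that $|\partial S|\ge c\log|S|$ is always enough. Theorem~\ref{th:necessary} shows that it is not.
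\end{remark}

\begin{remark}[Isoperimetric dimension]
If an infinite weighted graph satisfies $\|\partial S\|\ge C|S|^\alpha$ with $\alpha\in(0,1]$, then $\Phi\ge C(1-2^{-\alpha})$. Hence it percolates for $C>6/\alpha$, compared with $1250/\alpha$ in \cite{HST}. By Theorem~\ref{th:sharp}, $C=(2+o(1))/\alpha$ suffices as $\alpha\to0$.
\end{remark}

\begin{remark}[What remains open]
The least constant that can replace $3$ in Theorem~\ref{th:main} lies in $[2\log2,3]$, where $2\log 2\approx1.39$. We expect it to be $2\log2$, but we prove this only asymptotically and for the monotone profile $\phi$, as stated in Theorem~\ref{th:sharp}.
\end{remark}

Benjamini and Schramm \cite{BS} asked whether isoperimetric dimension $d>1$ implies $\pc<1$. This was proved for $d>4$ and bounded degree in \cite{DGRSY}, and for bond percolation with $d>2$ in \cite{EST}. The bond question was then settled, under a summability assumption on the profile, in two AI-generated notes \cite{Cut}, which we know only through their description in \cite{HST}. The extension to arbitrary weights is the theorem of \cite{HST} recalled above. We are not aware of a later improvement of it.

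\subsection{Applications}

\paragraph{Unweighted graphs.}
For an infinite connected locally finite graph $G$, let $\Sigma(G)=\sum_k1/\phi(2^k)$, computed with unit weights. We determine on the exponential scale how close $\pc$ can be to $1$.

\begin{corollary}[Extremal critical probability]\label{cor:unweighted}
We have $1-\pc(G)\ge e^{-3\Sigma(G)}$. Moreover, as $s\to\infty$,
\[\inf\{1-\pc(G):\Sigma(G)\le s\}=4^{-s+o(s)}.\]
\end{corollary}

\paragraph{Transitive graphs.}
The product $\varepsilon\chi=3\chi/\Psi$ does not change when all weights are multiplied by a constant. Theorem~\ref{th:main} therefore gives estimates that are sharp up to a constant factor, uniformly in the parameter.

\begin{corollary}[Finite clusters and isolated vertices]\label{cor:transitive}
There is a universal $C<\infty$ such that, for bond percolation with any parameter $p$ on any connected transitive graph of degree $\Delta$ and superlinear growth,
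\[(1-p)^\Delta\le\bbP_p(x\nto\infty)\le C(1-p)^\Delta.\]
\end{corollary}

This strengthens the bound $\pc=O(1/\Delta)$, conjectured by Easo and Hutchcroft \cite{EH} and proved in \cite{HST}. The main theorem of \cite{HST} gives $\exp(C\sqrt{\Delta|\log(1-p)|})$ in place of the factor $C$.

\paragraph{Long-range percolation.}
On $\bbZ^d$ the constant can be made explicit, which gives a quantitative counterpart to the truncation theorem of \cite{HST}.

\begin{corollary}[Total weight above $11$ suffices]\label{cor:long}
Let $\lambda$ be translation-invariant weights on $\bbZ^d$, $d\ge2$, with $\Lambda=\sum_{z\ne0}\lambda_{\{0,z\}}\in(0,\infty)$. Suppose that no line through the origin contributes more than $\Lambda/2$ to this sum. Then $e^{-\Lambda}\le\bbP_\lambda(0\nto\infty)\le e^{11-\Lambda}$.
\end{corollary}

\subsection{Outline of the proofs}

The proofs in \cite{Cut,HST} are Peierls arguments. They bound a sum over cuts using a variant of Karger's random contraction \cite{Kar} in which small clusters are merged first. We borrow this order of merging.

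For Theorem~\ref{th:main} there is no sum over cuts. We show that a cluster $W$ can always be merged with a suitable neighbour without decreasing the disconnection probability, provided that the weights on $\partial W$ are lowered by a total of $3/2$, shared in proportion to $\lambda$. An edge pays this price at most once per endpoint and per dyadic scale, so it loses a fraction at most $3/\Psi$ of its weight. Once essentially only the two terminals remain, the disconnection probability is explicit.

Charging both endpoints at every scale is wasteful. On a long path it is cheaper to open all edges at a uniform rate, and Karger's counting argument suggests that this rate gives the constant $2\log2$ in general. That argument, however, only controls the total number of clusters, whereas we need the clusters along a given cut to be large. For Theorem~\ref{th:sharp} we alternate uniform sprinkling with a cleaning procedure that absorbs the remaining small clusters. Cleaning a cluster with large boundary is cheap. A set with small boundary splits into a few well-connected pieces, and Karger's argument, run inside those pieces, shows that sprinkling leaves little to clean. Here we do use a Peierls argument, with the exponential clocks and a variant of the cohesive cutsets of \cite{HST}. Running the contraction inside a set with small boundary is close in spirit to \cite{NS}.

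The examples for Theorem~\ref{th:examples} are subdivided trees. Those for Theorem~\ref{th:necessary} are inhomogeneous versions of the diamond hierarchical lattice; see \cite{ABMT} for percolation on such lattices.

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

We first work with $V$ finite and distinct $x,y\in V$. Let $m=\lfloor\log_2(|V|/2)\rfloor$, and let $b_0,\dots,b_m\in(0,\infty)$ be such that
\begin{equation}\label{eq:iso}
\|\partial W\|\ge b_k\quad\text{for all connected }W\subset V\setminus\{x,y\}\text{ with }2^k\le|W|<2^{k+1},\ |W|\le|V|/2.
\end{equation}

\begin{proposition}[Finite graphs]\label{prop:main}
Under \eqref{eq:iso}, $\bbP_\lambda(x\nto y)\le2e^{-(1-\varepsilon)\chi(x,y)}$ with $\varepsilon=3\sum_k1/b_k$.
\end{proposition}

We consider partitions $\cP$ of $V$ into connected sets, called \emph{blocks}, with $x$ and $y$ in different blocks. A block is \emph{free} if it contains neither $x$ nor $y$. For non-negative weights $w$ on $E$, let $Q(\cP,w)$ be the $\bbP_w$-probability that $x$ and $y$ are disconnected after each block is contracted to a point. It is non-increasing in $w$. We write $\cP/e$ for the partition obtained by merging the blocks of the two endpoints of $e$. The notation $\|\cdot\|$ always refers to $\lambda$.

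\begin{lemma}[Price of one contraction]\label{lem:star}
Let $W$ be a free block of $\cP$, and let $\beta\ge0$ and $d>0$ with $d\|\partial W\|\ge3/2$. If $\beta\lambda_e\le w_e\le(\beta+d)\lambda_e$ for all $e\in\partial W$, then
\[
Q(\cP,w+d\lambda\1_{\partial W})\le\sum_{e\in\partial W}\frac{\lambda_e}{\|\partial W\|}\,Q(\cP/e,w).
\]
\end{lemma}

\begin{proof}
Contract the blocks of $\cP$ and condition on the edges outside $\partial W$, which have the same law on both sides. If they connect $x$ to $y$, both sides vanish. Otherwise, let $F_x$ and $F_y$ be the sets of edges of $\partial W$ whose outer endpoint they connect to $x$ and to $y$, respectively. Set
\begin{gather*}
\alpha=\frac{\|F_x\|}{\|\partial W\|},\qquad\rho=\frac{\|F_y\|}{\|\partial W\|},\qquad\kappa=d\|\partial W\|,\qquad c=\beta\|\partial W\|,\\
X=\prod_{e\in F_x}e^{-w_e},\qquad Y=\prod_{e\in F_y}e^{-w_e},\qquad s=e^{-\kappa\alpha},\qquad t=e^{-\kappa\rho}.
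\end{gather*}
By symmetry assume $\rho\le\alpha$, so that $\rho\le1/2$. If $\rho=0$, both sides equal $1$, so assume $\rho>0$.

The terminals are connected exactly when both $F_x$ and $F_y$ contain an open or contracted edge. So the two conditional probabilities are
\[
L=sX+tY-stXY,\qquad R=\alpha Y+\rho X+(1-\alpha-\rho)(X+Y-XY).
\]
With $g(u)=1-u-e^{-\kappa u}$, expanding gives
\begin{equation}\label{eq:diff}
\frac{R-L}{XY}=(Y^{-1}-1)g(\alpha)+(X^{-1}-1)g(\rho)+(1-s)(1-t).
\end{equation}
The function $g$ is concave, $g(0)=0$ and $g(1/2)\ge1/2-e^{-3/4}>0$. Hence $g\ge0$ on $[0,1/2]$, and we are done unless $g(\alpha)<0$.

Assume $g(\alpha)<0$. Then $u=\alpha/(1-\alpha)>1$ and $\kappa\alpha<\log(1+u)$, so
\[\kappa\rho\le\kappa(1-\alpha)<\frac{\log(1+u)}u\le\log2.\]
That is, $t\ge1/2$. The assumption on $w$ now gives
\[
X^{-1}-1\ge e^{c\alpha}-1\ge\frac\alpha\rho(e^{c\rho}-1),\qquad
Y^{-1}-1\le\frac{e^{c\rho}}t-1\le2(e^{c\rho}-1)+2(1-t).
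\]
Therefore \eqref{eq:diff} is at least
\[
\alpha(e^{c\rho}-1)\left[\frac{2g(\alpha)}\alpha+\frac{g(\rho)}\rho\right]+(1-t)\big[3(1-s)-2\alpha\big].
\]
The second bracket is non-negative because $1-s\ge(1-e^{-3/2})\alpha\ge2\alpha/3$. For the first, use $g(u)/u=\int_0^\kappa e^{-uv}\,dv-1$, together with $\kappa\ge3/2$ and $\alpha\le1-\rho$. Writing $\eta=e^{-3/2}<9/40$, we find that it is at least
\begin{align*}
-3+\int_0^{3/2}\big(2e^{-(1-\rho)v}+e^{-\rho v}\big)dv
&\ge-3+\int_0^{3/2}\big((2+2\rho v+\rho^2v^2)e^{-v}+1-\rho v\big)dv\\
&=\Big(\frac12-2\eta\Big)+\Big(\frac78-5\eta\Big)\rho+\Big(2-\frac{29}4\eta\Big)\rho^2\\
&\ge\frac1{20}-\frac\rho4+\frac{\rho^2}3>0.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
We may assume $\varepsilon<1$. Set $d_k=3/(2b_k)$ and $\beta_k=1-2\sum_{i<k}d_i$, so that $\beta_0=1$ and $\beta_{m+1}=1-\varepsilon$. Let $\cP_0$ be the partition into singletons. We construct $\cP_1,\dots,\cP_{m+1}$ such that the free blocks of $\cP_k$ have size at least $2^k$ for $k\le m$, those of $\cP_{m+1}$ have size greater than $|V|/2$, and
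\begin{equation}\label{eq:monotone}
Q(\cP_k,\beta_k\lambda)\le Q(\cP_{k+1},\beta_{k+1}\lambda).
\end{equation}

Given $\cP_k$, call a block \emph{small} if it is free and its size is less than $2^{k+1}$ and at most $|V|/2$. For a coarsening $\cP$ of $\cP_k$, define
\[w^\cP_e=(\beta_{k+1}+n_ed_k)\lambda_e,\]
where $n_e\in\{0,1,2\}$ is the number of endpoints of $e$ lying in small blocks of $\cP$. Since $w^{\cP_k}\le\beta_k\lambda$, we have $Q(\cP_k,\beta_k\lambda)\le Q(\cP_k,w^{\cP_k})$.

Suppose that $\cP$ has a small block $W$. By \eqref{eq:iso}, Lemma~\ref{lem:star} applies with $\beta=\beta_{k+1}$, $d=d_k$ and $w=w^\cP-d_k\lambda\1_{\partial W}$. It yields $e\in\partial W$ with $Q(\cP,w^\cP)\le Q(\cP/e,w)$. The merged block either contains a terminal or has size at least $2^{k+1}$, so it is not small. Hence $w^{\cP/e}\le w$ and
\[Q(\cP,w^\cP)\le Q(\cP/e,w^{\cP/e}).\]
Repeating this until no small block remains gives $\cP_{k+1}$ and \eqref{eq:monotone}.

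The partition $\cP_{m+1}$ has at most one free block, so at most two unions of its blocks contain $x$ and not $y$. If the terminals are disconnected, one of these unions has a closed boundary. Thus $Q(\cP_{m+1},(1-\varepsilon)\lambda)\le2e^{-(1-\varepsilon)\chi(x,y)}$, and \eqref{eq:monotone} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For \ref{it:fin}, take $b_k=\psi(2^k)$. For \ref{it:inf}, fix a finite $U\ni x$ and identify $V\setminus U$ to a single vertex $y$, adding the weights of parallel edges. If this creates infinite weights, replace them by a large number $N$. Glue $n$ copies of the resulting graph along $x$ and $y$.

A connected set avoiding $x$ and $y$ lies in one copy, so \eqref{eq:iso} holds with $b_k=\min(\psi(2^k),N)$. Every cut between $x$ and $y$ has weight at least $n\min(\chi(x),N)$. Applying Proposition~\ref{prop:main} and letting $N\to\infty$, we get
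\[\bbP_\lambda(x\nto V\setminus U)^n\le2e^{-n(1-\varepsilon)\chi(x)}.\]
Take $n$-th roots, let $n\to\infty$, and then let $U$ increase to $V$.
\end{proof}

\section{Proof of Theorem~\ref{th:sharp}}\label{sec:sharp}

We keep the finite setting of Section~\ref{sec:main}. Below, $C_\delta$ depends only on $\delta$ and may change from line to line.

\begin{proposition}[Finite graphs, monotone profile]\label{prop:sharp}
Let $\delta\in(0,1]$, and assume \eqref{eq:iso} with $b_0\le\dots\le b_m$. Then $\bbP_\lambda(x\nto y)\le2e^{-(1-\varepsilon)\chi(x,y)}$ with
\[\varepsilon=(1+\delta)(2\log2+4\delta)\sum_k\frac1{b_k}+C_\delta\frac{\log^4(2+b_0)}{b_0}.\]
\end{proposition}

After renaming $\delta$, Theorem~\ref{th:sharp} follows exactly as Theorem~\ref{th:main} followed from Proposition~\ref{prop:main}, with $\phi$ in place of $\psi$. To prove the proposition we may assume $\varepsilon<1$. Then $\sum_k1/b_k<1$ and, by enlarging $C_\delta$, we may assume that $b_0$ is as large as we wish in terms of $\delta$.

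Split $\{0,\dots,m\}$ into the maximal intervals on which $\lfloor\log_{1+\delta}(b_k/b_0)\rfloor$ is constant. We call these intervals \emph{rounds}. The parameters of the round $\{k,\dots,k+l-1\}$ are
\begin{gather*}
b=b_k,\qquad K=2^l,\qquad\tau=\frac{2(1+\delta)\log K}{b},\\
B=\Big\lceil\frac{6\log b}\delta\Big\rceil,\qquad\theta=\frac b{8B},\qquad M=2B+\Big\lceil\frac{34B^2}\delta\Big\rceil.
\end{gather*}
Since $b_0$ is large, $B\le b$. Also
\begin{equation}\label{eq:rounds}
\sum_{\text{rounds}}\frac lb\le(1+\delta)\sum_k\frac1{b_k}\le2.
\end{equation}

This round will start from a partition whose free blocks have size at least $2^k$. We call the blocks of that partition \emph{atoms}. A non-empty union of atoms is now called \emph{small} if it avoids $x$ and $y$ and its size is less than $2^{k+l}$ and at most $|V|/2$. A small set has fewer than $K$ atoms. By \eqref{eq:iso}, applied to one of its connected components, its boundary has weight at least $b$. The \emph{crossing weight} of a partition of a set is the total weight of the edges joining different parts.

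\begin{definition}[Solid set]
A small set $A$ is \emph{solid} if $\|\partial A\|\le2Bb$ and every partition of $A$ into $j$ unions of atoms has crossing weight at least $\theta(j-1)$.
\end{definition}

\begin{lemma}[Solid decomposition]\label{lem:decomposition}
Every small set $W$ with $\|\partial W\|\le Bb$ can be partitioned into at most $2B$ solid sets $A$, each satisfying $\|\partial A\cap\partial W\|\ge b/2$.
\end{lemma}

\begin{proof}
Choose a partition of $W$ into unions of atoms that minimises $h-\theta j$, where $h$ is its crossing weight and $j$ its number of parts. Refining a part cannot decrease this quantity, so each part satisfies the second condition of solidity. Comparison with the trivial partition gives $h\le\theta(j-1)$. Summing the boundaries of the parts,
\[jb\le\|\partial W\|+2h\le Bb+jb/4.\]
Hence $j\le2B$ and $h\le b/4$. Each part $A$ thus has $\|\partial A\|\le Bb+b/4$ and $\|\partial A\cap\partial W\|\ge b-b/4$.
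\end{proof}

Given a set of edges and a union of atoms $A$, consider the graph whose vertices are the atoms of $A$ and whose edges are the given edges lying inside $A$. Let $n(A)$ be its number of components.

\begin{lemma}[Solid sets coalesce]\label{lem:coalesce}
Fix the atoms and a vertex $z$. Keep each edge $e$ independently with probability $1-e^{-\tau\lambda_e}$. With probability at least $1-1/K$, every solid set $A\ni z$ has $n(A)\le M$.
\end{lemma}

\begin{proof}
We use the following classical observation (see \cite{Kar} and the references there). Let $A$ be small, and suppose that every partition of $A$ into $j$ unions of atoms has crossing weight at least $\gamma(j-j_0)$. Let each edge $e$ appear at rate $\lambda_e$. Then $(n(A)-j_0)_+$ decreases by one at a rate at least $\gamma$ times its value. At time $u$ it is therefore stochastically dominated by a binomial variable with parameters $K$ and $e^{-\gamma u}$, so
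\begin{equation}\label{eq:death}
\bbP(n(A)\ge j_0+i)\le(Ke^{-\gamma u})^i\qquad\text{for all }i\ge1.
\end{equation}

We first count the solid sets $A\ni z$, by bounding from below the probability that each is a cluster, as in \cite{EST}. Take $\gamma=\theta$, $j_0=1$ and $u=\log(2K)/\theta$. By \eqref{eq:death}, $n(A)=1$ with probability at least $1/2$. Independently, no edge of $\partial A$ has appeared with probability at least $e^{-2Bbu}=(2K)^{-16B^2}$. When both happen, $A$ is the cluster of $z$ in the graph of atoms. These events are disjoint for distinct $A$. So there are at most $2(2K)^{16B^2}\le K^{33B^2}$ solid sets containing $z$.

Next, a partition of a solid set into $j$ unions of atoms has crossing weight at least $(jb-2Bb)/2$. Apply \eqref{eq:death} with $\gamma=b/2$, $j_0=2B$ and $u=\tau$. As $Ke^{-b\tau/2}=K^{-\delta}$, we get $\bbP(n(A)\ge M)\le K^{-34B^2}$. A union bound concludes the proof.
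\end{proof}

We now construct a random cut. Let $(P_e)_{e\in E}$ be independent exponential variables with rates $\lambda_e$, and declare $e$ open if $P_e\le1$. Each edge also has a timer, which starts at $0$ and advances only while the algorithm \emph{runs} that edge. The edge \emph{rings} when its timer reaches $P_e$, and the blocks of its endpoints are then merged. By lack of memory, at the start of each operation below, the residual times of the edges that have not rung are independent exponentials with the original rates.

\begin{definition}[The algorithm]
Start from the partition into singletons, and perform the following in each round, in increasing order.
\begin{itemize}
\item \emph{Sprinkling.} Run all edges between distinct atoms at speed $1$ for time $\tau$. If $x$ and $y$ end up in the same block, stop without output. For the rest of the round, $n(\cdot)$ refers to the edges that rang during this sprinkling.
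\item \emph{Cleaning.} As long as there is a small block, select one of least size, $W$, and perform one of the following \emph{steps}, which lasts until an edge rings.
\begin{itemize}
\item If $\|\partial W\|>Bb$, the step is \emph{wide}. Run all edges of $\partial W$ at speed $1$.
\item Otherwise the step is \emph{narrow}. Decompose $W$ by Lemma~\ref{lem:decomposition}, and call \emph{core} a part $A$ maximising $n(A)$. Run the edges of $\partial W\cap\partial A$ at speed $1$ and the other edges of $\partial W$ at speed $1/b$.
\end{itemize}
\end{itemize}
After the last round at most one free block remains. If there is one, merge it with the block of $x$ or that of $y$ according to a fair coin. The output $\cS$ is the block of $x$.

The \emph{trajectory} is the record of which edges rang in which operation. All choices are made by fixed rules depending only on the trajectory so far.
\end{definition}

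\begin{definition}[Cohesion]
Let $x\in S\subset V\setminus\{y\}$ and $\pi=\partial S$. The event $\cC_S$ occurs if, for every $W\subset V\setminus\{x,y\}$ with $\|\partial W\setminus\pi\|<\|\partial W\cap\pi\|$, some edge of $\partial W\setminus\pi$ is open.
\end{definition}

This event is increasing in the set of open edges and does not depend on the edges of $\pi$. If $x\nto y$, choose $S$ whose boundary is closed and has least weight, as in \cite{HST}. Then $\cC_S$ occurs, since a violating $W$ would make $\partial(S\triangle W)=\pi\triangle\partial W$ closed and lighter. Hence
\begin{equation}\label{eq:peierls}
\bbP_\lambda(x\nto y)\le\sum_{x\in S\not\ni y}e^{-\|\partial S\|}\,\bbP(\cC_S).
\end{equation}

Fix $S$ with $\bbP(\cC_S)>0$. The \emph{$S$-run} is the algorithm with $P_e$ replaced by $\infty$ for $e\in\pi$. Its rules are unchanged, and in particular they still use the weights $\lambda$ on $\pi$. Every block of the $S$-run is contained in $S$ or in $V\setminus S$. For one of its steps, with selected block $W$ and speeds $\sigma_e$, set
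\[a=\sum_{e\in\partial W\cap\pi}\sigma_e\lambda_e,\qquad r=\sum_{e\in\partial W\setminus\pi}\sigma_e\lambda_e.\]
A step with $r=0$ lasts forever and is the last one. By Lemma~\ref{lem:decomposition} we always have $a+r\ge b/2$. Define
\[T=\sum_{\text{rounds}}\tau,\qquad Z=\sum_{\text{steps}}\log\frac{a+r}{\max(r,1/b)},\]
where $b$ is the parameter of the round containing the step.

\begin{lemma}[Law of the output]\label{lem:law}
We have $\bbP(\cS=S)\ge\frac12\bbP(\cC_S)\exp\big(-T\|\pi\|-\bbE[Z\mid\cC_S]\big)$.
\end{lemma}

\begin{proof}
Consider a trajectory of the $S$-run in which every step ends. Its probability under the original algorithm equals its probability under the $S$-run, multiplied by $e^{-\tau\|\pi\|}$ for each sprinkling and by $r/(a+r)$ for each step. After such a trajectory the output is $S$ with probability at least $1/2$. Thus, with expectations referring to the $S$-run,
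\begin{equation}\label{eq:density}
2e^{T\|\pi\|}\,\bbP(\cS=S)\ge\bbE\Big[\prod_{\text{steps}}\frac r{a+r}\Big]=\bbE\Big[e^{-Z}\prod_{\text{steps}}\min(1,br)\Big].
\end{equation}

In a step with $br<1$ we have $\|\partial W\setminus\pi\|\le br<1$, while $\|\partial W\|\ge b\ge2$. On $\cC_S$, some edge of $\partial W\setminus\pi$ is then open. It has not rung yet and runs at speed at least $1/b$, so the step lasts at most $b$. Given the trajectory, the durations of the steps are independent exponentials with the respective rates $r$. Hence the conditional probability of $\cC_S$ is at most $\prod\min(1,br)$.

As $Z$ is a function of the trajectory, the right-hand side of \eqref{eq:density} is at least $\bbE[e^{-Z}\1_{\cC_S}]$. Jensen's inequality concludes the proof.
\end{proof}

\begin{lemma}[Cleaning is cheap]\label{lem:cost}
We have
\[\bbE[Z\mid\cC_S]\le2\|\pi\|\sum_{\textup{rounds}}\Big(\frac{\delta l}b+C_\delta\frac{\log^4b}b\Big).\]
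\end{lemma}

\begin{proof}
The term of $Z$ given by one step is at most $a/r$ if $r\ge a$, and at most $\log(b(a+r))$ if $r<a$. In both cases it is at most $2a\log(b(a+r))/(a+r)$. Now $u\mapsto\log(bu)/u$ is decreasing for $u\ge b/2$, and $B\le b$. So this term is at most
\[
\frac{6\log b}{Bb}\,a\le\frac\delta b\,a\quad\text{in a wide step},\qquad\frac{8\log b}b\,a\quad\text{in a narrow step}.
\]
We charge each summand $\sigma_e\lambda_e$ of $a$ to the endpoint of $e$ lying in $W$.

Fix a round, an edge $e\in\pi$ and an endpoint $z$ of $e$. A selected block merges either with a small block of at least the same size or with a block that is not small. Therefore $z$ belongs to at most $l$ selected blocks in this round. Let $N_z$ be the number of narrow steps of the round whose core contains $z$. The total charge to $(e,z)$ in the round is at most
\begin{equation}\label{eq:charge}
\lambda_e\Big(\frac{\delta l}b+\frac{8\log b}b\Big(\frac lb+N_z\Big)\Big).
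\end{equation}

The $i$-th selected block $W$ containing $z$ is a union of at least $i$ of the blocks present after sprinkling, so $n(W)\ge i$. If that step is narrow, its core $A$ has $n(A)\ge n(W)/(2B)\ge i/(2B)$. Let $D_z$ be the event that $z$ belongs to a solid set $A$, contained in $S$ or in $V\setminus S$, with $n(A)>M$. We have shown that
\[N_z\le2BM+l\1_{D_z}.\]

Condition on everything observed before the round. A set contained in one side of the cut contains no edge of $\pi$, so Lemma~\ref{lem:coalesce} bounds the conditional probability of $D_z$ by $1/K$. As functions of the independent residual times, $D_z$ is increasing and $\cC_S$ is decreasing. By Harris' inequality they are conditionally negatively correlated, whence $\bbP(D_z\mid\cC_S)\le1/K$. Thus $\bbE[N_z\mid\cC_S]\le2BM+1$.

Insert this in \eqref{eq:charge}, use $l/b\le2$ and $BM\le C_\delta\log^3b$, and sum over $e$, $z$ and the rounds.
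\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
The parameters $b$ of successive rounds are at least $b_0,b_0(1+\delta),b_0(1+\delta)^2,\dots$, so $\sum_{\text{rounds}}(\log^4b)/b\le C_\delta(\log^4b_0)/b_0$. By \eqref{eq:rounds},
\[T+2\sum_{\text{rounds}}\frac{\delta l}b\le(1+\delta)(2\log2+4\delta)\sum_k\frac1{b_k}.\]
Lemmas~\ref{lem:law} and \ref{lem:cost} therefore give $\bbP(\cC_S)\le2e^{\varepsilon\|\partial S\|}\bbP(\cS=S)$ for every $S$. By \eqref{eq:peierls},
\[\bbP_\lambda(x\nto y)\le2\sum_{x\in S\not\ni y}e^{-(1-\varepsilon)\|\partial S\|}\,\bbP(\cS=S)\le2e^{-(1-\varepsilon)\chi(x,y)}.\qedhere\]
\end{proof}

\section{Proofs of Theorems~\ref{th:examples} and \ref{th:necessary}}

\begin{proof}[Proof of Theorem~\ref{th:examples}]
Let $T_l$ be the $3$-regular tree with each edge subdivided into a path of $2^l$ edges. A finite connected set $S$ containing $j\ge0$ vertices of degree $3$ has $|\partial S|=j+2$ and $|S|\le(2j+1)2^l$. Summing over components, every finite non-empty $S$ has $|\partial S|\ge\max(2,2^{-l-1}|S|)$. Hence
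\begin{equation}\label{eq:tree}
\Sigma(T_l)\le\sum_{k\ge0}\min\big(\tfrac12,2^{l+1-k}\big)=\frac{l+4}2.
\end{equation}
Give every edge weight $w=sl/2$. Intervals inside a subdivided edge show that $\psi(2^k)=2w$ for $k<l$. With \eqref{eq:tree}, this gives $sl/(l+4)\le\Phi\le\Psi\le s$ and $\phi(1)=2w$. A vertex $x$ of degree $3$ has $\chi(x)=3w$.

A subdivided edge is entirely open with probability at most $e^{-u}$, where $u=2^le^{-w}=e^{-(1-(2\log2)/s)w}$. If $s\le2\log2$, this probability is at most $1/e<1/2$, so there is no infinite cluster. Otherwise $u<1$, and the three subdivided edges at $x$ are all blocked with probability at least $(u/2)^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:necessary}]
If $\varphi$ is bounded, take $G=\bbZ$. Otherwise normalise $\varphi(1)=1$ and put $\varphi(0)=0$. Then $\varphi$ is subadditive and $\varphi(n)\le n$. For $j\ge0$, let
\[k_j=\max\{k\ge0:\varphi(2^k)\le2^j\}.\]
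Since $\varphi(2n)\le2\varphi(n)$, we have $k_j\ge k_{j-1}+1$.

We define multigraphs $H_j$ with two poles. Let $H_0$ be a path of $2^{k_0}$ edges. For $j\ge1$, let $H_j$ consist of $L_j=2^{k_j-k_{j-1}-1}$ links in series, each link being two copies of $H_{j-1}$ in parallel. By induction, $H_j$ has $2^{k_j}$ edges and contains $2^j$ edge-disjoint paths between its poles. Let $H$ be obtained by placing $H_0,H_1,H_2,\dots$ in series.

\medskip\noindent\textbf{Isoperimetry.}
Let $e(S)$ be the number of edges of $H$ meeting $S$. We claim that, for all finite $S$,
\begin{equation}\label{eq:H}
\varphi(e(S))\le2|\partial S|.
\end{equation}
By subadditivity we may take $S$ connected and non-empty. Choose $j$ with $2^{j-1}\le|\partial S|<2^j$. The part of $H$ formed by $H_j,H_{j+1},\dots$ is an infinite connected union of copies of $H_j$, glued at their poles. If $S$ contained one of these poles, some copy would have exactly one pole in $S$, forcing $|\partial S|\ge2^j$. So the edges meeting $S$ all lie in one such copy, or all lie in $H_0,\dots,H_{j-1}$. In both cases $e(S)\le2^{k_j}$, which proves \eqref{eq:H}.

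\medskip\noindent\textbf{Absence of percolation.}
Fix $p<1$, and let $q_j>0$ be the probability that the poles of $H_j$ are not connected within $H_j$. Then
\[q_j=1-(1-q_{j-1}^2)^{L_j}\ge\tfrac12\min(1,L_jq_{j-1}^2).\]
If $q_j<1/2$ for all large $j$, then for all large $j$
\[2^{-j}\log_2q_j\ge2^{-(j-1)}\log_2q_{j-1}+2^{-j}(k_j-k_{j-1}-2).\]
However, $\varphi(2^k)>2^{j-1}$ for $k>k_{j-1}$, so
\[\sum_{j\ge1}2^{-j}(k_j-k_{j-1})\ge\frac12\sum_{k>k_0}\frac1{\varphi(2^k)}=\infty.\]
This contradicts $q_j\le1$. Hence $q_j\ge1/2$ infinitely often. By independence, almost surely infinitely many of the pieces $H_j$ of $H$ are not crossed, so $\pc(H)=1$.

\medskip\noindent\textbf{Bounded degree.}
There are $\eta>0$ and graphs of every order $n$, with uniformly bounded degrees, in which each set $A$ of at most $n/2$ vertices has $|\partial A|\ge\eta|A|$ (see \cite{HLW}). Obtain $G$ by replacing each vertex $v$ of $H$ with such a graph of order $\deg v$, its \emph{cloud}. Attach the edges at $v$ to distinct vertices of the cloud. Contracting the clouds gives back $H$, so $\pc(G)=1$.

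For a finite set $S'$ in $G$, let $S$ be the set of vertices of $H$ whose cloud is more than half contained in $S'$. Let $R$ be the symmetric difference between $S'$ and the union of these clouds. Then
\[\eta|R|\le|\partial S'|,\qquad|\partial S|\le|\partial S'|+|R|,\qquad|S'|\le2e(S)+|R|.\]
By \eqref{eq:H} and subadditivity, $\varphi(|S'|)\le4|\partial S|+|R|\le(4+5/\eta)|\partial S'|$.
\end{proof}

\section{Proofs of the applications}

\begin{proof}[Proof of Corollary~\ref{cor:unweighted}]
The weights $t\1_E$ correspond to $1-p=e^{-t}$, and they satisfy $\Psi\ge\Phi=t/\Sigma(G)$ and $\phi(1)\ge t$. Theorem~\ref{th:main} gives percolation for $t>3\Sigma(G)$. If $\Sigma(G)\le s$ and $s$ is large in terms of $\delta$, Theorem~\ref{th:sharp} gives percolation for $t=(2\log2+2\delta)s$. Conversely, for $l=\lfloor2s\rfloor-4$ we have $\Sigma(T_l)\le s$ by \eqref{eq:tree}, while $1-\pc(T_l)=1-2^{-2^{-l}}\le2^{-l}\le32\cdot4^{-s}$.
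\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transitive}]
The lower bound is the probability that $x$ is isolated. It is shown in \cite[Section~4]{HST} that, for a universal $C_0$, every transitive graph of degree $\Delta$ and superlinear growth satisfies $\sum_k1/\psi(2^k)\le C_0/\Delta$ with unit weights.

We also recall Mader's argument \cite{Mad} that $|\partial S|\ge\Delta$ for all finite non-empty $S$. Among the finite non-empty sets minimising $|\partial A|$, take one of least size. By submodularity of $A\mapsto|\partial A|$, each automorphism maps $A$ to itself or to a disjoint set. So all vertices of $A$ have the same number $j\in\{1,\dots,\Delta\}$ of neighbours outside $A$. Then $|\partial A|=j|A|\ge j(\Delta-j+1)\ge\Delta$.

For $p=1-e^{-t}$ we thus have $\chi(x)=t\Delta$ and $\Psi\ge t\Delta/C_0$. If $t\Delta>3C_0$, Theorem~\ref{th:main} gives $\bbP_p(x\nto\infty)\le e^{3C_0}e^{-t\Delta}$. Otherwise this bound is trivial.
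\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:long}]
The lower bound is again the probability of being isolated. For finite $S$, let $N(z)=|\{v\in S:v+z\notin S\}|$, so that $\|\partial S\|=\sum_{z\ne0}\lambda_{\{0,z\}}N(z)$. The number $N(z)$ is at least the number of cosets of $\bbZ z$ meeting $S$. If $z$ and $z'$ are linearly independent, a point is determined by its cosets of $\bbZ z$ and $\bbZ z'$. Hence $N(z)N(z')\ge|S|$, and so $N(z)+N(z')\ge2\sqrt{|S|}$.

Represent the vectors $z$ by arcs of lengths $\lambda_{\{0,z\}}$ on a circle of length $\Lambda$, grouping collinear vectors together. By assumption, almost every pair of antipodal points represents two linearly independent vectors. Integrating over the circle gives $\|\partial S\|\ge\Lambda\sqrt{|S|}$. Therefore $\chi(0)=\Lambda$ and
\[\frac3\Psi\le\frac3{(1-2^{-1/2})\Lambda}<\frac{11}\Lambda.\]
Theorem~\ref{th:main} gives the upper bound for $\Lambda>11$, and it is trivial otherwise.
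\end{proof}

\end{document}
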